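\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Hessian flows with a semipositive reference form]
{The parabolic flows for complex Hessian equations with a semipositive reference form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the complex $k$-Hessian equation and its flow on closed K\"ahler manifolds when the reference form is only semipositive, while the equation remains strictly elliptic. We show that the existence theorem fails. For all $2\le k<n$ there are smooth data on a projective $n$-fold, with reference form K\"ahler outside one rational curve, for which the equation has no $C^2$ solution and the flow becomes singular in finite time. If instead the reference form comes from the base of a holomorphic fibration with fibres of dimension $k-1$, we prove that the flow converges, and so we solve the equation.
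\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\gamma)$ be a closed connected K\"ahler manifold of complex dimension $n$, and let $2\le k\le n$. Let $\omega$ be a smooth closed real $(1,1)$ form such that
\begin{equation}\label{rank}
\omega\ge0 \qquad\text{and}\qquad \operatorname{rank}\omega\ge n-k+1 \quad\text{at every point.}
\end{equation}
For a real $(1,1)$ form $X$ put $P(X)=X^k\wedge\omega^{n-k}/\gamma^n$. At each point, $\Gamma^k_\omega$ denotes the component of $\{P>0\}$ which contains the positive forms. Fix a smooth closed form $\chi\in\Gamma^k_\omega$ and a positive function $\psi\in C^\infty(M)$. Write $\chi_u=\chi+\ddb u$, and call $u$ admissible if $\chi_u\in\Gamma^k_\omega$. This paper concerns the flow
\begin{equation}\label{flow}
\frac{\p u}{\p t}=\log\frac{\chi_u^k\wedge\omega^{n-k}}{\gamma^n}-\log\psi,\qquad u(\cdot,0)=0,
\end{equation}
and the elliptic equation behind it,
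\begin{equation}\label{ell}
\chi_u^k\wedge\omega^{n-k}=e^b\psi\,\gamma^n,\qquad
e^b=\frac{\int_M\chi^k\wedge\omega^{n-k}}{\int_M\psi\,\gamma^n}.
\end{equation}
Under \eqref{rank}, the operator $\log P$ is concave and strictly elliptic on $\Gamma^k_\omega$.

When $\omega$ is K\"ahler these equations are well understood. For $k=n$ they were solved by Yau \cite{Yau} and Cao \cite{Cao}. For $k<n$, equation \eqref{ell} was solved by Dinew and Ko\l odziej \cite{DK} using the estimate of Hou, Ma and Wu \cite{HMW}, and for general $\chi$ by Sz\'ekelyhidi \cite{Sz} and Sun \cite{Sun17}. Sun \cite{Sun} and Phong and T\^o \cite{PT} proved that the flow converges. The last four papers also treat quotient equations, under the following hypothesis from \cite{Sz}.

\begin{definition}
An admissible function $\underline u$ is a $\mathcal C$-subsolution if, at each point, the forms $X\ge\chi_{\underline u}$ with $P(X)\le e^b\psi$ make up a bounded set.
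\end{definition}

Numerical criteria for $\mathcal C$-subsolutions of quotient equations have recently been proved by Chen, Nie and Xu \cite{CNX} and by Fu, Li, Zhang and Zhang \cite{FLZZ}. Fang and Ma \cite{FM} have extended the theory to spectral G\aa rding equations. The class of $\chi$ has also been allowed to degenerate, see for example \cite{GL}. In all these works the operator is a symmetric function of eigenvalues with respect to a metric.

It is natural to ask whether this structure is needed, or whether ellipticity, concavity and a $\mathcal C$-subsolution are enough. Alesker and Verbitsky \cite{AV} introduced the complex Hessian equation in which $\omega^{n-k}$ is replaced by a more general positive form, because the quaternionic Monge-Amp\`ere equation is of this type. Bedulli, Gentili and Vezzoni \cite{BGV} pointed out that \cite{PT} does not apply directly to such equations. Condition \eqref{rank} is a basic test case. There $\underline u=0$ is always a $\mathcal C$-subsolution, and the $L^\infty$ estimate holds (Section~\ref{sec-uniform}).

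Our main result is that the answer is negative, even on projective manifolds. Let $q=n-1\ge2$, and let $M$ be the closure in $\PP^1\times\PP^{2q}$ of
\begin{equation}\label{E}
E=\{([z],Y)\in\PP^1\times(\mathbb C^2\otimes\mathbb C^q)\;:\;Y=z\otimes y\text{ for some }y\in\mathbb C^q\}.
\end{equation}
Thus $M=\PP(\mathcal O\oplus\mathcal O(-1)^{\oplus q})$. For $n=3$ it is a small resolution of the quadric cone in $\PP^4$. Let $\Theta$ and $\omega$ be the pull-backs of the Fubini-Study forms of $\PP^1$ and $\PP^{2q}$, and let $\chi=\gamma=\Theta+\omega$. The form $\omega$ is K\"ahler outside the curve $N=\{Y=0\}$ and has rank $n-1$ along $N$. So \eqref{rank} holds for every $k\ge2$.

\begin{theorem}\label{main}
Let $n\ge3$ and $2\le k\le n-1$, and let $(M,\omega,\chi)$ be as above. For any $T>0$ and $\beta\in(0,1)$ there is a positive function $\psi\in C^\infty(M)$ with the following properties.
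\begin{enumerate}
\item Equation \eqref{ell} has no $C^2$ solution.
\item The flow \eqref{flow} has no smooth solution on $M\times[0,T]$.
\item For $s>0$ let $u_s$ be the smooth admissible solution of \eqref{ell} with $\omega$ replaced by the K\"ahler form $\omega+s\chi$, normalized by $\sup_Mu_s=0$. Then $\|u_s\|_{C^\beta(M)}\to\infty$ as $s\to0$.
\end{enumerate}
\end{theorem}

The range of $k$ is optimal, since the equation is linear for $k=1$ and is Yau's equation for $k=n$. Part (3) concerns the classical equation with a K\"ahler reference form. It shows that no H\"older estimate can depend only on smooth bounds for the data and on the ellipticity of the operator at $\chi$.

The failure is not caused merely by the presence of a kernel. The theory survives in the most degenerate case allowed by \eqref{rank}, provided the kernel is holomorphic.

\begin{theorem}\label{second}
Suppose that $\ker\omega$ is a holomorphic subbundle of $T^{1,0}M$ of rank $k-1$. Then for all $\chi$ and $\psi$ the flow \eqref{flow} has a long time solution $u$. Its normalization $\hat u$, defined in Section~\ref{sec-prelim}, converges in $C^\infty$ to a solution of \eqref{ell}. This solution is unique up to a constant.
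\end{theorem}

The theorem applies to $\omega=\pi^*\omega_B$ for any holomorphic submersion $\pi:M\to B$ onto a K\"ahler manifold, with fibres of dimension $k-1$. Equation \eqref{ell} then prescribes the product of the fibrewise volume form and the horizontal mean curvature of $\chi_u$. It is the nondegenerate form of the Wess-Zumino-Witten equation, for which we refer to Donaldson \cite{Don}, Wu \cite{Wu} and Finski \cite{Fin}. We do not treat kernels of intermediate constant rank, or quotient equations. Nor do we address the quaternionic conjecture of \cite{AV}.

Theorem~\ref{main} is proved with a barrier modelled on the singular solutions of Pogorelov and B\l ocki \cite{Bl99}. The new feature is that the singular set of the barrier is only a part of $N$. Two things make this possible. The normal directions of $N$ enter the equation as in a Laplacian of real dimension greater than two, and the normal bundle of $N$ is negative. The first fact also defeats the usual control of third order terms; a similar loss was noticed in the quaternionic setting by Dinew and Sroka \cite{DS}. In Theorem~\ref{second} the normal bundle is flat along the leaves. We apply the inequality of Aubin and Yau along the leaves only. The remaining derivatives are measured in the metrics $\omega+\epsilon\gamma$, which are almost flat in the relevant directions, so that no control of third order terms is needed for them.

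\section{Preliminary}\label{sec-prelim}

In this section and the next we assume only \eqref{rank}. The polynomial $P$ is positive on positive forms, and it is a limit of the hyperbolic polynomials defined by $\omega+s\gamma$. So it is hyperbolic with respect to every positive form. G\aa rding's theory \cite{Ga} gives the following facts.
\begin{itemize}
\item $\Gamma^k_\omega$ is a convex cone, its closure contains the semipositive forms, and $P^{1/k}$ is concave on it.
\item For $X_1,\dots,X_k\in\overline{\Gamma^k_\omega}$ we have
\begin{equation}\label{garding}
\frac{X_1\wedge\dots\wedge X_k\wedge\omega^{n-k}}{\gamma^n}\ \ge\ \prod_jP(X_j)^{1/k}\ \ge\ 0 .
\end{equation}
\item For $X_1\in\overline{\Gamma^k_\omega}$, the polynomial $X\mapsto X_1\wedge X^{k-1}\wedge\omega^{n-k}$ is either identically zero or positive on $\Gamma^k_\omega$.
\end{itemize}
Take $X_1=\sqrt{-1}\,\xi\wedge\bar\xi$ with $\xi\ne0$ in the last statement. By \eqref{rank} the polynomial is nonzero at $X=\gamma$. Hence $X^{k-1}\wedge\omega^{n-k}$ is strictly positive for every $X\in\Gamma^k_\omega$. This is the strict ellipticity mentioned above. Expanding and using \eqref{garding}, we also find
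\begin{equation}\label{monotone}
P(X+Z)\ge P(X)+k\,\frac{Z\wedge X^{k-1}\wedge\omega^{n-k}}{\gamma^n}
\qquad\text{for }X\in\Gamma^k_\omega,\ Z\ge0 .
\end{equation}
In particular $0$ is a $\mathcal C$-subsolution for every $\psi$.

A $C^2$ solution of \eqref{ell} is admissible at its minimum point, and hence everywhere by continuity. The difference of two $C^2$ solutions satisfies a linear elliptic equation without zeroth order term. So it is constant by the strong maximum principle.

The flow \eqref{flow} is strictly parabolic. It has a unique smooth admissible solution on a maximal time interval. Along the flow we write $X=\chi_u$ and
\[
F^{i\bar j}=\frac{\p\log P}{\p X_{i\bar j}},\qquad L=F^{i\bar j}\p_i\p_{\bar j},\qquad
\cF=F^{i\bar j}\gamma_{i\bar j},\qquad |\nabla f|_F^2=F^{i\bar j}f_if_{\bar j}.
\]
The normalization of $u$ is $\hat u=u-\int_Mu\,\gamma^n/\int_M\gamma^n$. Uniform positive constants are denoted by $c$ and $C$.

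\begin{lemma}\label{basic}
Along the flow, $|\p_tu|\le C$ and $c\le P(X)\le C$. Moreover $\cF\ge c$, and there is a uniform $\theta>0$ such that
\begin{equation}\label{Lu}
Lu\le k-\theta\cF,\qquad\qquad t\,\p_tu\le u+kt .
\end{equation}
\end{lemma}

\begin{proof}
Since $(\p_t-L)\p_tu=0$, the maximum principle bounds $\p_tu$, and therefore $\log P(X)$. By \eqref{garding}, $\cF\ge k(P(\gamma)/P(X))^{1/k}\ge c$. Choose $\theta>0$ with $\chi-\theta\gamma\in\Gamma^k_\omega$. Then $Lu=k-F^{i\bar j}\chi_{i\bar j}\le k-\theta\cF$. Finally
\[
(\p_t-L)(t\,\p_tu-u-kt)=Lu-k<0,
\]
and the function in brackets vanishes at $t=0$.
\end{proof}

\section{The $L^\infty$ estimate}\label{sec-uniform}

We use the method of B\l ocki \cite{Bl05} and Sz\'ekelyhidi \cite{Sz}.

\begin{theorem}\label{uniform}
Every smooth admissible function $u$ satisfies
\begin{equation}\label{L1}
\int_M(\sup_Mu-u)\,\gamma^n\le C,
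\end{equation}
where $C$ depends only on $\chi,\omega,\gamma$. If $P(\chi_u)\le C_1$, then $\sup_Mu-\inf_Mu$ is bounded in terms of $C_1,\chi,\omega,\gamma$.
\end{theorem}

\begin{proof}
By \eqref{garding}, $\chi_u\wedge\chi^{k-1}\wedge\omega^{n-k}\ge0$. The form $\chi^{k-1}\wedge\omega^{n-k}$ is closed and strictly positive. The Green function of the corresponding linear operator gives \eqref{L1}.

Let $\sup_Mu=0$. Take a unit coordinate ball centred at a minimum point of $u$, and put $v=u+\epsilon|z|^2$. Let $D$ be the set of points at which $v$ has a supporting plane of slope less than $\epsilon/2$. The Alexandroff-Bakelman-Pucci inequality, in the form used in \cite{Sz}, gives
\[
c\,\epsilon^{2n}\le\int_D\det D^2v .
\]
Fix $\epsilon$ so small that $\chi'=\chi-\epsilon\ddb|z|^2\in\Gamma^k_\omega$. On $D$ we have $D^2v\ge0$ and $\chi_u=\chi'+\ddb v$. By \eqref{monotone}, $\ddb v$ is bounded on $D$, and so is $D^2v$. Hence $D$ has volume at least $c$. Since $u\le\inf_Mu+\epsilon$ on $D$, inequality \eqref{L1} bounds $\inf_Mu$.
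\end{proof}

In particular $|\hat u|\le C$ along the flow.

\section{The barrier function}\label{sec-barrier}

In this section and the next, $(M,\omega,\chi)$ is the manifold of Theorem~\ref{main}, and $2\le k\le q$. The group $\mathcal G=U(1)\times U(q)$ acts on $M$ by rotating $z_1$ and $y$, and it preserves $\Theta$ and $\omega$. The invariant functions on $E$ are the functions of
\[
x=\frac{|z_1|^2}{|z_0|^2+|z_1|^2}\in[0,1]\qquad\text{and}\qquad\rho=\log|Y|^2 .
\]
For a function of $x$ we have $\ddb f=(\Delta f)\Theta$, where $\Delta f=(x(1-x)f')'$.

The set $E\setminus N$ is a $\mathbb C^*$-bundle over $\PP^1\times\PP^{q-1}$. We have $\ddb\rho=\Theta+\Theta'$, where $\Theta'$ is the Fubini-Study form of $\PP^{q-1}$. Put $\Xi=\sqrt{-1}\,\p\rho\wedge\bar\p\rho$, and use a frame which is unitary for $\Theta+\Xi+\Theta'$ and adapted to this sum. For a function $W(x,\rho)$, the matrix of $\ddb W$ is the direct sum of $W_\rho\,\mathrm{Id}_{q-1}$ and
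\[
A(W)=\begin{pmatrix}\Delta W+W_\rho& DW_\rho\\ \overline{DW_\rho}&W_{\rho\rho}\end{pmatrix}.
\]
Here $D$ is the derivative along a unit $(1,0)$ vector of $\PP^1$. In particular, with $\kappa=1+e^\rho$,
\begin{equation}\label{omega}
\omega=\ddb\log(1+e^\rho)=\frac{e^\rho}{\kappa}\,\omega_0,\qquad \omega_0=\Theta+\kappa^{-1}\Xi+\Theta' .
\end{equation}
Since $\chi=\Theta+\omega$, it follows that
\begin{equation}\label{volume}
\chi^n=\Big(1+\frac{e^\rho}{\kappa}\Big)\Big(\frac{e^\rho}{\kappa}\Big)^{n-1}\omega_0^n,\qquad \omega^n\le|Y|^2\chi^n .
\end{equation}

Fix a number $0<\alpha\le\frac1{4q}$, so that $\alpha\le\frac18$. Define
\[
\tilde A(W)=A(W)+\diag(0,2\alpha W_\rho).
\]
This operator is linear. With $\p W=(DW,W_\rho)$, it obeys the chain rule
\begin{equation}\label{chain}
\tilde A(f(W))=f'(W)\,\tilde A(W)+f''(W)\,\p W\otimes\overline{\p W},
\end{equation}
and $\tilde A(\rho)=\diag(1,2\alpha)$.

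\begin{lemma}\label{reduce}
Suppose that $W_\rho>0$, $W_{\rho\rho}\ge0$ and $\tilde A(W)>0$ at a point where $\rho\le0$. Then at this point $\ddb W\in\Gamma^k_\omega$ and
\[
P(\ddb W)\ge c\,e^{(1-k)\rho}\,W_\rho^{k-2}\det\tilde A(W).
\]
\end{lemma}

\begin{proof}
Write $a=W_\rho$ and $A=A(W)$. Then $A_{11}>0$ and $A_{22}\ge0$. Let $S_j$ be the $j$-th elementary symmetric function of the eigenvalues of $\ddb W$ with respect to $\omega_0$. Clearly $S_1>0$. For $2\le j\le k$,
\[
S_j=\binom{q-1}{j}a^j+\binom{q-1}{j-1}a^{j-1}(A_{11}+\kappa A_{22})+\binom{q-1}{j-2}a^{j-2}\kappa\det A .
\]
Since $j\le q$ and $\kappa\le2$, we have $\binom{q-1}{j-1}\ge\frac1q\binom{q-1}{j-2}\ge2\alpha\kappa\binom{q-1}{j-2}$. Therefore
\[
S_j\ge\binom{q-1}{j-2}\kappa\,a^{j-2}(\det A+2\alpha aA_{11})\ge a^{j-2}\det\tilde A(W)>0 .
\]
So $\ddb W\in\Gamma^k_\omega$. By \eqref{omega} and \eqref{volume}, $P(\ddb W)\ge c\,e^{(1-k)\rho}S_k$.
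\end{proof}

Let $\zeta_0$ be a smooth function on $[0,1)$ which vanishes near $0$ and equals $\log\frac{x}{1-x}$ for $x\ge\frac12$. Let $\zeta=1-\epsilon_0\zeta_0$, with $\epsilon_0>0$ so small that
\begin{equation}\label{zeta}
\zeta\ge\tfrac12\ \text{ and }\ |\Delta\zeta|\le\tfrac\alpha8\ \text{ on }[0,\tfrac12],\qquad\Delta\zeta=0\ \text{ on }[\tfrac12,1).
\end{equation}
Choose $x_1<1$ with $\zeta(x_1)\le-1$. On the compact set $R=\{x\le x_1,\ |Y|\le1\}$ define
\[
\eta=\zeta(x)+e^{\alpha\rho},\qquad
B=\begin{cases}e^{\alpha\rho}\big(\eta^2-\alpha^4e^{2\alpha\rho}\big)&\text{if }\eta>\alpha^2e^{\alpha\rho},\\0&\text{otherwise.}\end{cases}
\]
The function $B$ is continuous and nonnegative, and it is smooth where it is positive. It vanishes on $N\cap R$ and on $\{x=x_1\}$, and
\begin{equation}\label{growth}
B\ge\tfrac12|Y|^{2\alpha}\qquad\text{on }\{x=0\}.
\end{equation}

\begin{lemma}\label{barrier}
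There is $c_0>0$ such that $\ddb B\in\Gamma^k_\omega$ and $P(\ddb B)\ge c_0$ wherever $B>0$.
\end{lemma}

\begin{proof}
Put $Q=e^{\alpha\rho}\eta^2$ and $\tau=e^{\alpha\rho}/\eta$. Where $B>0$ we have $0<\tau<\alpha^{-2}$ and
\begin{equation}\label{BQ}
B=Q-\alpha^4e^{3\alpha\rho},\qquad \alpha^4e^{3\alpha\rho}=\alpha^4\tau^2Q\le\min\{1,\alpha^2\tau\}\,Q .
\end{equation}
Let $e=(0,1)$ and $v=\p\log\eta$. Since $\log Q=\alpha\rho+2\log\eta$, formula \eqref{chain} gives
\[
\frac{\tilde A(Q)}{Q}=\alpha\diag(1,2\alpha)+\frac{2\tilde A(\eta)}{\eta}-2v\otimes\bar v+(\alpha e+2v)\otimes\overline{(\alpha e+2v)} .
\]
The sum of the last two terms is $2(v+\alpha e)\otimes\overline{(v+\alpha e)}-\alpha^2e\otimes e$. Moreover
\[
\tilde A(\eta)=\diag(\Delta\zeta,0)+e^{\alpha\rho}\diag(\alpha,3\alpha^2),
\]
and $2\Delta\zeta/\eta\ge-\alpha/2$ by \eqref{zeta}. Hence
\[
\frac{\tilde A(Q)}{Q}\ge\diag\big(\tfrac\alpha2,\alpha^2\big)+2\tau\diag(\alpha,3\alpha^2)\ge\alpha^2(1+\tau)\,\mathrm{Id}.
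\]
On the other hand $\tilde A(e^{3\alpha\rho})=e^{3\alpha\rho}\diag(3\alpha,15\alpha^2)\le e^{3\alpha\rho}\,\mathrm{Id}$. By \eqref{BQ} we obtain $\tilde A(B)\ge\alpha^2Q\,\mathrm{Id}$. Using $\tau_\rho=\alpha(\tau-\tau^2)$, we also compute
\begin{align*}
B_\rho&=\alpha Q\,(1+2\tau-3\alpha^4\tau^2)\ge\alpha Q,\\
B_{\rho\rho}&=\alpha^2Q\,(1+6\tau+2\tau^2-9\alpha^4\tau^2)>0 .
\end{align*}
Lemma~\ref{reduce} applies. Together with \eqref{BQ} it gives
\[
P(\ddb B)\ge c\,e^{(1-k)\rho}Q^k\ge c_0\,e^{(1-k+3k\alpha)\rho}\ge c_0,
\]
because $\rho\le0$ and $3k\alpha\le\frac{3k}8\le k-1$.
\end{proof}

\section{Nonexistence and finite time singularity}

For part (3) of Theorem~\ref{main} we need to handle continuous limits of solutions, so we use viscosity test functions \cite{CIL}. A continuous function $u$ is \emph{weakly admissible} if $\chi_\phi\in\overline{\Gamma^k_\omega}$ at every point where a $C^2$ function $\phi$ touches $u$ from above. We say that $P(\chi_u)\le\delta$ \emph{weakly} on an open set if $P(\chi_\phi)\le\delta$ at every point of this set where $\phi$ touches $u$ from below and $\chi_\phi\in\Gamma^k_\omega$. By \eqref{monotone}, the classical conditions imply the weak ones.

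For an invariant function $u$ we write, on $E$,
\[
U=u+\log(1+|Y|^2),\qquad w(x)=u|_N,\qquad W=U-w(x).
\]
Thus $\chi_u=\Theta+\ddb U$ when $u$ is $C^2$.

\begin{lemma}\label{restrict}
Let $u$ be continuous, $\mathcal G$-invariant and weakly admissible. Then $W\ge0$. Moreover $w-\log(1-x)$ is a convex function of $\log\frac x{1-x}$ with slopes in $[0,1]$.
\end{lemma}

\begin{proof}
Suppose that $W<0$ at a point over $z^*\in\PP^1$ where $|Y|=r$. Let $f\ge0$ be a smooth function on $\PP^1$ which vanishes only at $z^*$. For small $\epsilon>0$ and large $K$, the maximum of $U+\epsilon|Y|^2-Kf$ on $\{|Y|\le r\}$ is attained in the interior. At that point
\[
Z=\Theta+K\ddb f-\epsilon\ddb|Y|^2\in\overline{\Gamma^k_\omega}.
\]
Since $k\ge2$, inequality \eqref{garding} gives $Z\wedge\Theta\wedge\omega^{n-2}\ge0$. But this form equals $-\epsilon\ddb|Y|^2\wedge\Theta\wedge\omega^{n-2}<0$. So $W\ge0$.

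Next let a $C^2$ function $f$ on $N$ touch $w$ strictly from above at $z^*$. As $K\to\infty$, the function $U-f-K|Y|^2$ has local maximum points $p_K\to(z^*,0)$ with $K|Y(p_K)|^2\to0$. At $p_K$, inequality \eqref{garding} gives
\[
(\Theta+\ddb f+K\ddb|Y|^2)\wedge\omega^{n-1}\ge0 .
\]
For $|Y|\le1$ we have $\ddb|Y|^2\le4\omega$. So by \eqref{volume} the term containing $K$ is at most $4K|Y|^2\chi^n$, which tends to zero. Since $\Theta\wedge\omega^{n-1}>0$ on $N$, we obtain $\Theta+\ddb f\ge0$ on $N$ at $z^*$.

Therefore $w-\log(1-x)=w+\log(1+|z_1/z_0|^2)$ is a radial subharmonic function of $z_1/z_0$. It is thus convex and nondecreasing in $\log|z_1/z_0|^2=\log\frac x{1-x}$. Its slopes are at most $1$ because $w$ is bounded.
\end{proof}

Fix $x_2\in(x_1,1)$. For small $r>0$ the set
\[
\cN=\{|x-x_2|\le r,\ |Y|\le r\}
\]
is disjoint from $R$.

\begin{proposition}\label{obstruction}
There are $r,\delta,\epsilon>0$ with the following property. Let $u$ be continuous, $\mathcal G$-invariant and weakly admissible, and suppose that $P(\chi_u)\le\delta$ weakly on $M\setminus\cN$. Then $W\ge\epsilon B$ on $R$. In particular $u\notin C^\beta(M)$ for any $\beta\in(2\alpha,1)$.
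\end{proposition}

\begin{proof}
We may assume that $w(x_2)=0$. Let
\[
\varphi=\log\frac{1-x}{1-x_2},\qquad\varphi_+=\max\{\varphi,0\}.
\]
We have $\Theta+\ddb\varphi=0$ where $x<1$, and $\varphi_+$ is continuous on $M$. By Lemma~\ref{restrict},
\begin{equation}\label{wbound}
w\le\varphi\ \text{ for }x\le x_2,\qquad |w|\le C|x-x_2|\ \text{ for $x$ near $x_2$},
\end{equation}
with $C$ independent of $u$.

\smallskip
\emph{Step 1: $W\ge\frac12$ on $R\cap\{|Y|=1\}$.} Choose $\mu\in(0,1)$ with $\mu(1+\varphi(0))\le\log2-\frac12$. On $\cN$ we have $u=W+w-\log(1+|Y|^2)\ge-Cr$ and $\varphi_+\le Cr$. So we can fix $r$, independently of $u$, such that
\begin{equation}\label{onN}
(1-\mu)\varphi_+-u\le\mu\qquad\text{on }\cN .
\end{equation}
Consider a maximum point of $(1-\mu)\varphi_+-u$ on $M$. At this point, up to a constant, one of the functions $\phi=(1-\mu)\varphi$ and $\phi=0$ touches $u$ from below. In both cases $\chi_\phi\ge\mu\chi$. If we take
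\[
\delta<\mu^k\min_MP(\chi),
\]
the point must lie in $\cN$. Hence \eqref{onN} holds on all of $M$, and $u\ge\varphi_+-\mu(1+\varphi(0))$. With \eqref{wbound} we find, on $R\cap\{|Y|=1\}$,
\[
W=u+\log2-w\ge\log2-\mu(1+\varphi(0))\ge\tfrac12 .
\]

\smallskip
\emph{Step 2: comparison with the barrier.} Fix $\epsilon>0$ with $\epsilon B\le\frac12$ on $R$, and require also that $\delta<\epsilon^kc_0$. Suppose that $\epsilon B-W$ has a positive maximum on $R$, at a point $p$. Since $W\ge0$, we have $B(p)>0$. By Step 1 and the vanishing of $B$ on $\{x=x_1\}$, the point $p$ is interior to $R$.

By Lemma~\ref{restrict} there is a function $\ell(x)\le w(x)$, smooth near $p$, with equality at $p$ and $\Theta+\ddb\ell=0$. Indeed, if $x(p)>0$ we add $\log(1-x)$ to a supporting line of the convex function in that lemma. If $x(p)=0$ we take $\ell=w(0)+\log(1-x)$. Now $\epsilon B+\ell-U$ has a local maximum at $p$. So, up to a constant,
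\[
\phi=\epsilon B+\ell-\log(1+|Y|^2)
\]
touches $u$ from below at $p$. But $\chi_\phi=\epsilon\ddb B$. By Lemma~\ref{barrier}, $\chi_\phi\in\Gamma^k_\omega$ and $P(\chi_\phi)\ge\epsilon^kc_0>\delta$. This is a contradiction.

The last assertion follows from \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\alpha<\beta/2$ in Section~\ref{sec-barrier}, and let $\cN$ and $\delta$ be given by Proposition~\ref{obstruction}. Fix a nonempty invariant open set $\cN'$ whose closure lies in the interior of $\cN$. For a large number $\Lambda$, choose a smooth invariant function $\psi\ge1$ with
\[
\psi=1\ \text{ on }M\setminus\cN,\qquad\psi\ge e^\Lambda\ \text{ on }\cN'.
\]
Let $b_s$ be the constant in \eqref{ell} for $\omega+s\chi$, where $0\le s\le1$. Then $e^{b_s}\le Ce^{-\Lambda}$ with $C$ independent of $\Lambda$. We take $\Lambda$ so large that $e^{b_s}\le\delta$.

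(1) Let $u$ be a $C^2$ solution. By uniqueness, $u\circ g-u$ is constant for each $g\in\mathcal G$. Integrating against $\chi^n$ shows that the constant is zero. So $u$ is invariant and admissible, and $P(\chi_u)\le\delta$ outside $\cN$. By Proposition~\ref{obstruction}, $u\notin C^\beta(M)$, which is absurd.

(2) Suppose that the flow is smooth on $[0,T]$. It is invariant by uniqueness. At each time,
\[
\int_Me^{\p_tu}\psi\,\chi^n=\int_M\chi^k\wedge\omega^{n-k}.
\]
By Jensen's inequality, the average of $\p_tu$ over $\cN'$ is at most $C-\Lambda$. So the average of $u(\cdot,T)$ over $\cN'$ is at most $(C-\Lambda)T$. By \eqref{L1},
\[
\sup_Mu(\cdot,T)\le(C-\Lambda)T+C .
\]
These constants are independent of $\Lambda$. By \eqref{Lu}, at time $T$ and outside $\cN$,
\[
\log P(\chi_u)=\p_tu\le C-\Lambda+\frac CT+k .
\]
For large $\Lambda$ this is less than $\log\delta$. Proposition~\ref{obstruction} now contradicts the smoothness of $u(\cdot,T)$.

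(3) The solutions $u_s$ exist by \cite{Sz,Sun17}, and they are invariant as in (1). Suppose that they are bounded in $C^\beta$ along a sequence $s\to0$. A subsequence then converges uniformly to an invariant function $u\in C^\beta(M)$.

A form $Z$ lies in $\Gamma^k_{\omega+s\chi}$ exactly when all roots of $\lambda\mapsto(Z+\lambda\chi)^k\wedge(\omega+s\chi)^{n-k}$ are negative. These roots depend continuously on $Z$, on the point, and on $s\ge0$. Hence the two weak conditions pass to uniform limits in the usual way. So $u$ is weakly admissible and $P(\chi_u)\le\delta$ weakly on $M\setminus\cN$. This again contradicts Proposition~\ref{obstruction}.
\end{proof}

\section{The gradient estimate}

From now on we work under the assumptions of Theorem~\ref{second}, and we put $m=n-k+1$. Since $\omega$ is closed, $\ker\omega$ defines a holomorphic foliation. Near any point $p$ there are holomorphic coordinates $(z^1,\dots,z^{k-1},w^1,\dots,w^m)$ in which $\omega$ is a K\"ahler form in the variables $w$ alone. We take $w$ to be normal coordinates for this form at $p$, and we call such a chart \emph{adapted at $p$}. By compactness, all background data are uniformly bounded in these charts. Norms without a subscript refer to $\gamma$.

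Let $G=(X_{a\bar c})$ be the restriction of $X$ to the leaves. Let $S$ be its Schur complement, and let $\sigma$ be the trace of $S$:
\[
S_{i\bar j}=X_{i\bar j}-X_{i\bar c}G^{a\bar c}X_{a\bar j},\qquad\sigma=\omega^{i\bar j}S_{i\bar j}.
\]
Up to a positive factor independent of $X$, we have $P(X)=\sigma\det G$. Consequently $\Gamma^k_\omega=\{G>0,\ \sigma>0\}$, and the flow reads
\begin{equation}\label{localflow}
\p_tu=\log\det G+\log\sigma+f
\end{equation}
for a fixed smooth function $f$.

At $p$ we may choose a frame $(e_a,e_i)$ in which the $e_a$ span the leaf, $G=\mathrm{Id}$, $X_{i\bar a}=0$ and $\omega_{i\bar j}=\delta_{ij}$. In this frame $F=\diag(\mathrm{Id},\sigma^{-1}\mathrm{Id})$. For a complex matrix $Z$, the second derivative of $\log P$ is
\begin{equation}\label{concavity}
\begin{split}
d^2\log P\,(Z,Z^*)={}&-\sum_{a,c}|Z_{a\bar c}|^2-\frac1\sigma\sum_{i,a}\big(|Z_{i\bar a}|^2+|Z_{a\bar i}|^2\big)\\
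&-\frac1{\sigma^2}\Big|\sum_iZ_{i\bar i}\Big|^2 .
\end{split}
\end{equation}

\begin{lemma}\label{differentiate}
Let $V$ be a constant $(1,0)$ vector field in a chart adapted at $p$. Then, at $p$,
\begin{align}
|(\p_t-L)Vu|&\le C|V|\cF,\label{d1}\\
(\p_t-L)X_{V\bar V}&\le C|V|^2(1+|S|/\sigma).\label{d2}
\end{align}
If $V\neq0$ is tangent to the leaves, then
\begin{equation}\label{d3}
(\p_t-L)\log X_{V\bar V}\le C|V|^2/X_{V\bar V}.
\end{equation}
\end{lemma}

\begin{proof}
The first derivatives of $\omega^{i\bar j}$ vanish at $p$. Applying $V$ to \eqref{localflow} and using $\cF\ge c$ gives \eqref{d1}. Now apply $V\bar V$. With $Z=V(X)$, and because $X$ is closed, we get
\[
(\p_t-L)X_{V\bar V}=d^2\log P\,(Z,Z^*)+\sigma^{-1}(V\bar V\omega^{i\bar j})S_{i\bar j}+V\bar Vf .
\]
This proves \eqref{d2}.

If $V$ is tangent to the leaves, the middle term vanishes. By closedness, $Z(e,\bar V)$ is the derivative of $X_{V\bar V}$ along $e$, for every $(1,0)$ vector $e$. The Cauchy-Schwarz inequality and \eqref{concavity} then give
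\[
\frac{|\nabla X_{V\bar V}|_F^2}{X_{V\bar V}}\le\sum_{a,c}|Z_{a\bar c}|^2+\frac1\sigma\sum_{i,c}|Z_{i\bar c}|^2\le-d^2\log P\,(Z,Z^*).
\]
This proves \eqref{d3}.
\end{proof}

\begin{lemma}\label{elliptic}
If $\cF\le C_1$ at some point and time, then $G\le C\gamma$ and $F\ge c\,\gamma^{-1}$ there. The constants $C$ and $c$ depend on $C_1$.
\end{lemma}

\begin{proof}
We have $\cF\ge c\,(\tr G^{-1}+\sigma^{-1})$, and $c\le\sigma\det G\le C$ by Lemma~\ref{basic}. So $G$ and $\sigma$ are bounded above and below. The determinant of $F$ is comparable to $(\sigma^m\det G)^{-1}$, and its trace is $\cF$. The lower bound for $F$ follows.
\end{proof}

Put $\phi=\hat u+C_0$, where by Theorem~\ref{uniform} the constant $C_0$ can be chosen so that $1\le\phi\le C$. By Lemma~\ref{basic},
\begin{equation}\label{phi}
(\p_t-L)\phi\ge\theta\cF-C .
\end{equation}
All maxima below are taken over $M\times[0,T']$, with $T'$ less than the existence time. We may assume that they are attained at a point $(p,t_0)$ with $t_0>0$. The maximizing vector $V$ is always extended as a constant field in a chart adapted at $p$.

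\begin{lemma}\label{leaf}
Along the flow, $G\le C\gamma$ and $\sigma\ge c$. Moreover $|Vu|\le C|V|$ for all $V$ tangent to the leaves.
\end{lemma}

\begin{proof}
Maximize $\log X_{V\bar V}-\log\gamma_{V\bar V}-K\phi$ over nonzero $V$ tangent to the leaves. We may assume that $|V|=1$ and $X_{V\bar V}\ge1$ at the maximum point. By \eqref{d3} and \eqref{phi},
\[
0\le C+C\cF-K(\theta\cF-C).
\]
For a fixed large $K$ this gives $\cF\le C$. By Lemma~\ref{elliptic}, $X_{V\bar V}\le C$ at the maximum point. Hence $G\le C\gamma$ everywhere, and then $\sigma\ge c$.

On each local leaf, $\hat u$ and its Laplacian are now bounded. The interior gradient estimate for the Laplacian gives the last assertion.
\end{proof}

For $0<\epsilon<1$ consider the metric $h=\omega+\epsilon\gamma$. Given $V$, let $V''$ be its $\gamma$-orthogonal projection to the leaf, and let $H=h_{V\bar V}$. Suppose that $H=1$ and $|V''|\le1$ at $p$. We claim that, at $p$,
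\begin{equation}\label{H}
|V|\le C,\qquad|\nabla H|\le C\epsilon,\qquad LH\le C+C\epsilon\cF,
\end{equation}
with $C$ independent of $\epsilon$. The first inequality holds because $\omega$ is positive definite on the orthogonal complement of the leaves. The function $\omega_{V\bar V}$ depends only on $w$ and has a critical point at $p$. This gives the second inequality, and also $L\omega_{V\bar V}\le C/\sigma\le C$, from which the third follows.

\begin{theorem}\label{gradient}
Along the flow, $|\nabla u|\le C$.
\end{theorem}

\begin{proof}
Let $K$ be the maximum of $|Vu|/\sqrt{h_{V\bar V}\,\phi}$ over all nonzero $(1,0)$ vectors. We fix $\epsilon$ below, and we may assume that $K$ is large in terms of $\epsilon$. Normalize the maximizing vector so that $H=1$ and $Vu>0$ at $(p,t_0)$. Then $Vu\ge K$. Since $V$ is maximizing,
\[
V''u=(Vu)\,h(V'',\bar V)=\epsilon\,(Vu)\,|V''|^2 .
\]
By Lemma~\ref{leaf}, $|V''|\le C/(\epsilon K)\le1$. So \eqref{H} holds.

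The function $K\sqrt{H\phi}-\operatorname{Re}Vu$ is nonnegative and vanishes at $(p,t_0)$. Direct calculation gives
\[
\frac{(\p_t-L)\sqrt{H\phi}}{\sqrt{H\phi}}=\frac{(\p_t-L)\phi}{2\phi}-\frac{LH}{2H}+\frac14\,|\nabla\log\phi-\nabla\log H|_F^2 .
\]
By \eqref{d1}, \eqref{phi} and \eqref{H}, at $(p,t_0)$ we obtain
\[
0\ge K\big((c-C\epsilon)\cF+c\,|\nabla u|_F^2-C\big)-C\cF .
\]
Fix $\epsilon$ so that $C\epsilon\le c/2$. For large $K$ it follows that $\cF+|\nabla u|_F^2\le C$ at $(p,t_0)$. By Lemma~\ref{elliptic}, $|\nabla u|\le C$ there. Hence $K\le Vu\le C$.
\end{proof}

\section{The second order estimate}

\begin{theorem}\label{hessian}
Along the flow, $|\p\bar\p u|\le C$.
\end{theorem}

\begin{proof}
We use the metric $h=\omega+\epsilon\gamma$ with a new value of $\epsilon$. It is so small that $h\le2\omega$ on the orthogonal complement of the leaves, and it will be restricted further below. Let $K$ be the maximum of
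\[
\frac1\phi\Big(\frac{X_{V\bar V}}{h_{V\bar V}}+|\nabla u|^2\Big).
\]
We may assume that $K$ is large in terms of $\epsilon$. Normalize the maximizing vector by $H=1$ at $p$. It is an eigenvector for the largest eigenvalue $\lambda$ of $X$ with respect to $h$. By Theorem~\ref{gradient}, $K/2\le\lambda\le CK$.

We first check that \eqref{H} applies. The value of $S$ on a transverse vector is the minimum of $X$ over its lifts. Hence $S\le2\lambda\omega$. Since $\tr_\omega S>0$, we get
\begin{equation}\label{Sbound}
|S|\le C\lambda,\qquad X+2m\lambda\omega\ge0 .
\end{equation}
We apply the Cauchy-Schwarz inequality to the latter form. By Lemma~\ref{leaf},
\[
\lambda\epsilon|V''|^2=X(V,\overline{V''})=(X+2m\lambda\omega)(V,\overline{V''})\le C\sqrt\lambda\,|V''| .
\]
So $|V''|\le C/(\epsilon\sqrt\lambda)\le1$, and \eqref{H} holds.

In the adapted chart, with all indices running from $1$ to $n$, put
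\[
\cS=F^{i\bar j}\gamma^{r\bar s}\big(u_{ri}\,u_{\bar s\bar j}+u_{r\bar j}\,u_{i\bar s}\big).
\]
Apply \eqref{d1} to the coordinate vector fields. Together with Theorem~\ref{gradient} and the Cauchy-Schwarz inequality, this gives, at $(p,t_0)$,
\[
(\p_t-L)|\nabla u|^2\le-\tfrac12\cS+C\cF,\qquad\big|\nabla|\nabla u|^2\big|_F\le C\sqrt{\cS}+C\sqrt{\cF}.
\]
Let $\Psi=K\phi-|\nabla u|^2$, so that $\Psi=\lambda$ at $(p,t_0)$. By \eqref{phi} and \eqref{H},
\begin{align*}
(\p_t-L)(H\Psi)&=(\p_t-L)\Psi-\lambda\,LH-2\operatorname{Re}F^{i\bar j}H_i\Psi_{\bar j}\\
&\ge K(\theta-C\epsilon)\cF+\tfrac14\cS-C\cF-CK .
\end{align*}
On the other hand, \eqref{d2}, \eqref{Sbound} and Lemma~\ref{leaf} give $(\p_t-L)X_{V\bar V}\le CK$. The function $H\Psi-X_{V\bar V}$ is nonnegative and vanishes at $(p,t_0)$. Therefore
\[
0\ge K(\theta-C\epsilon)\cF+\tfrac14\cS-C\cF-CK .
\]
The constants here are independent of $\epsilon$. Fix $\epsilon$ so that $C\epsilon\le\theta/2$. For large $K$ we conclude that $\cF\le C$ and $\cS\le CK$. By Lemma~\ref{elliptic}, $|\p\bar\p u|^2\le CK$ at $(p,t_0)$. Hence $K\le2\lambda\le C(1+\sqrt K)$, and $K\le C$.

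Thus $X\le C\gamma$ everywhere. The argument for \eqref{Sbound} then gives $X\ge-C\omega$.
\end{proof}

\section{Long time existence and convergence}

By Theorem~\ref{hessian} and Lemma~\ref{basic}, $X$ stays in a compact subset of $\Gamma^k_\omega$. So \eqref{flow} is concave and uniformly parabolic. The Evans-Krylov theorem, in the form for bounded complex Hessian \cite{TWWY,Chu}, and Schauder estimates give uniform $C^\infty$ bounds for $\hat u$. By short time existence, the flow extends to $[0,\infty)$.

We finish as in \cite{Cao,Sun}. The function $\p_tu$ solves the uniformly parabolic equation $(\p_t-L)\p_tu=0$. The Harnack inequality shows that its oscillation decreases by a fixed factor on each unit time interval. Since $\p_t\hat u$ has mean zero,
\[
|\p_t\hat u|\le\sup_M\p_tu-\inf_M\p_tu\le Ce^{-ct}.
\]
Hence $\hat u$ converges uniformly to a function $\hat u_\infty$. By the uniform bounds, the convergence is in $C^\infty$ and the limit is admissible. Letting $t\to\infty$ in \eqref{flow}, we see that $\log P(\chi_{\hat u_\infty})-\log\psi$ is constant. Integration over $M$ identifies this constant with $b$. Uniqueness was shown in Section~\ref{sec-prelim}. This proves Theorem~\ref{second}.

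\end{document}
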